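# A short proof that singleton algorithms solve all tractable CSPs on at most seven elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhuk proved that singleton BLP+AIP solves every CSP that has a weak near-unanimity polymorphism and whose domains have at most seven elements. We give a short proof from standard facts about Taylor algebras. The proof also shows that linear programming is unnecessary: arc consistency and linear equations modulo 420 suffice.

## 1. Statement and previous work

An *instance* $I$ has finitely many variables $x$, each with a finite nonempty domain $I_x$. It has finitely many constraints $C$, each with a scope $(x_1,\dots,x_k)$ and a relation $I_C\subseteq\prod_i I_{x_i}$. Scopes may repeat variables, and we discard variables that occur in no scope. A relation is *subdirect* if it projects onto each factor. For subsets $B_x\subseteq I_x$, we write $I|_B$ for the restriction of $I$ to these subsets.

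A *weighting* of $I$ over a ring assigns weights to the elements of every $I_x$ and every $I_C$. Each of these sets must have total weight 1, and the $i$-th marginal of the weights on $I_C$ must equal the weights on $I_{x_i}$. We consider three tests, each of which rejects if one of its steps fails.

* **BLP+AIP** finds a nonnegative rational weighting of maximal support, restricts the instance to this support, and asks for an integer weighting.
* **AC+AIP** restricts the instance to the largest nonempty domains on which all relations are subdirect, and asks for an integer weighting.
* **AC+$\mathbb Z_{420}$** does the same with weights in $\mathbb Z_{420}$.

For a test $\mathfrak A$, the algorithm $\mathrm{Singl}(\mathfrak A)$ deletes a value $a$ from $I_x$ whenever $\mathfrak A$ rejects the current instance with $x$ fixed to $a$. It rejects if a domain becomes empty, and accepts when nothing more can be deleted.

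A *weak near-unanimity* (WNU) operation has arity at least 2 and satisfies $w(y,x,\dots,x)=\dots=w(x,\dots,x,y)$.

**Theorem 1.** Let $\mathbb A$ be a finite relational structure with a WNU polymorphism. Suppose that every projection of a relation of $\mathbb A$ onto a single coordinate has at most 7 elements. Then $\mathrm{Singl}(\mathrm{BLP+AIP})$ solves $\mathrm{CSP}(\mathbb A)$. So do $\mathrm{Singl}(\mathrm{AC+AIP})$ and $\mathrm{Singl}(\mathrm{AC}+\mathbb Z_{420})$.

**Previous work.** The statement for BLP+AIP is due to Zhuk [13, Theorem 1.2]. The bound 7 is sharp, by an example from the dihedral group of order 8 due to Kompatscher and Zhuk [13]; see also [2].

To my knowledge, [13] contains the only previous proof. It constructs palette symmetric terms using three reduction theorems, a calculus of "squeezing" terms, and a strengthened induction hypothesis for central subuniverses. It relies on the theory developed in [12]: chains of strong subuniverses of several types, their intersection theorem, bridges, perfect linear congruences, and the existence of XY-symmetric terms.

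**What is new.** The proof below uses none of this machinery and no result of [12] or [13]. It also uses neither the dichotomy theorem nor the bounded width theorem. Its inputs are the five general facts in Section 3. We study a minimal counterexample in three steps.

1. A gluing argument shows that some domain has a quotient $\mathbb Z_q$.
2. A semigroup argument shows that a term that is bijective in a variable on $\mathbb Z_q$ is bijective in that variable on every domain.
3. Algebras of size at most 7 with this property can be described by hand, and modular weightings over them can be rounded.

The two statements about AC are new. We also recover Zhuk's theorem on palette symmetric terms, for more block lengths (Corollary 13). The results of [13] on promise and temporal CSPs are not treated here.

**Credit for ideas.** The retracted instance in Step 2 is a variant of Maróti's construction [10]. Retracting by terms that act as projections on $\mathbb Z_q$, and the resulting list of algebras, come from [13]. Lemma 5 is a special case of a theorem of Barto, Kozik and Willard [5]. The Helly and independence arguments follow the bounded width literature [6, 9, 11], and rounding by symmetric operations follows [7]. Everything needed from these ideas is proved below.

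## 2. Probes

Put $N=420=\operatorname{lcm}(1,\dots,7)$.

Let $P$ and $I$ be instances with the same variables, constraints and scopes. A *homomorphism* $f:P\to I$ is a family of maps $f_x:P_x\to I_x$ that carries each $P_C$ into $I_C$. It *pins $x$ to $a$* if $f_x$ is constant with value $a$.

A *probe* is an instance whose relations are subdirect and which has a weighting over $\mathbb Z_N$. For a probe $P$, we call $I$ *$P$-consistent* if for all $x$ and all $a\in I_x$ some homomorphism $P\to I$ pins $x$ to $a$.

All algebras are finite and idempotent, and all subuniverses are nonempty. In particular, congruence classes are subuniverses. An instance is *algebraic* if its domains are algebras of one signature and its relations are subuniverses.

**Lemma 2.**

(a) If each variable of $E$ can be pinned to each of its values by a homomorphism from some probe, then $E$ is $P$-consistent for a single probe $P$.

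(b) The relations of a $P$-consistent instance are subdirect.

(c) Let $E$ be $P$-consistent, $I$ algebraic, and $g:E\to I$ a homomorphism. Let $B_x$ be the subuniverse generated by $g_x(E_x)$. Then $I|_B$ is $P$-consistent.

*Proof.* (a) Take the product of the finitely many probes, with product weights, and compose with the projections.

(b) A homomorphism pinning $x_i$ to $a$ sends any tuple of $P_C$ to a tuple with $i$-th entry $a$.

(c) Homomorphisms $P\to I|_B$ are closed under pointwise operations. Hence the values to which $x$ can be pinned form a subuniverse, and it contains $g_x(E_x)$. ∎

An algebra is *Taylor* if no quotient of a subalgebra of a finite power is a two-element algebra whose operations are all projections. A WNU, cyclic or Maltsev term guarantees this.

**Theorem 3.** Let $\mathcal K$ be a finite list of algebras of size at most 7 whose product is Taylor. Let $I$ be an algebraic instance whose domains are subalgebras of members of $\mathcal K$. If $I$ is $P$-consistent for some probe $P$, then $I$ has a solution.

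*Proof of Theorem 1 from Theorem 3.* The values of a solution are never deleted, so satisfiable instances are accepted.

Conversely, suppose that one of the three algorithms accepts, with final instance $E$. For each $a\in E_x$, the successful test with $x=a$ produces a probe contained in $E$ whose domain at $x$ is $\{a\}$. By Lemma 2(a), $E$ is $P$-consistent for some $P$.

Let $\rho$ retract $\mathbb A$ onto a core $\mathbb B$, and let $w$ be the WNU polymorphism. The map $\sigma(a)=\rho(w(a,\dots,a))$ is an automorphism of $\mathbb B$. Thus $\sigma^{-1}\rho w$ is an idempotent WNU polymorphism of $\mathbb B$.

Let $I$ be the input instance interpreted in $\mathbb B$, with each variable restricted to the intersection of the projections at which it occurs. By Lemma 2(b), $\rho$ is a homomorphism $E\to I$. Under $\sigma^{-1}\rho w$, the instance $I$ is algebraic, with domains of size at most 7. Lemma 2(c) and Theorem 3 give a solution. ∎

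Sections 3–6 prove Theorem 3.

## 3. Algebraic tools

Throughout, absorption means ternary absorption. A subuniverse $B$ *absorbs* $A$, written $B\trianglelefteq A$, if some ternary term $t$ satisfies
$$t(B,B,A)\cup t(B,A,B)\cup t(A,B,B)\subseteq B.$$
An algebra is *absorption-free* if no proper subuniverse absorbs it. It is *minimal Taylor* if it is Taylor and no proper subclone of its clone is Taylor. It is *abelian* if the diagonal is a class of a congruence of its square. Simple algebras have at least two elements.

We use the following published facts.

* **(F1)** A Taylor algebra $A$ has a cyclic term, $c(z_1,\dots,z_p)=c(z_2,\dots,z_p,z_1)$, of every prime arity $p>|A|$ [3].
* **(F2)** Every Taylor algebra has a minimal Taylor term reduct. Subalgebras, finite powers and quotients of minimal Taylor algebras are minimal Taylor [1, Propositions 5.2 and 5.4].
* **(F3)** In minimal Taylor algebras $\trianglelefteq$ is transitive, and $B\trianglelefteq A$ implies that $(B\times A)\cup(A\times B)$ is a subuniverse of $A^2$ [1, §5.2, including Theorem 5.10].
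* **(F4)** (Absorption Theorem.) Let $A,A'$ be absorption-free Taylor algebras. If a subdirect $R\le A\times A'$ is connected as a bipartite graph, then $R=A\times A'$. This is the theorem of [3] with the ternary refinement from [11]; see [1, §4] or [6].
* **(F5)** An abelian Taylor algebra has a term operation $x-y+z$ for some abelian group structure on its universe [8, 4].

### The minimal counterexample

Suppose Theorem 3 fails. Let $n_j$ count the $j$-element members of $\mathcal K$. Over all signatures, choose a counterexample $(\mathcal K,I,P)$ for which
$$\Big(n_7,\dots,n_1,\ \sum_x|I_x|\Big)$$
is lexicographically least. In particular:

> **(M)** If the $B_x\le I_x$ are subuniverses and $I|_B$ is $P$-consistent, then $B_x=I_x$ for all $x$.

Take a minimal Taylor reduct of $\prod\mathcal K$ and a cyclic term $c$ of this reduct, of prime arity $p=2h+1>7$. Make $c$ the only basic operation of every member of $\mathcal K$. We still have a minimal counterexample.

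Except for the retracts built in Section 5, every algebra below is a quotient of a subalgebra of a finite power of $\prod\mathcal K$. It is therefore minimal Taylor, and $c$ is cyclic on it.

### Absorption

**Lemma 4.**

(a) A subuniverse $B$ absorbs $A$ if and only if $c(a_1,\dots,a_p)\in B$ whenever $a_1,\dots,a_{h+1}\in B$. Consequently, absorption is preserved by surjective homomorphic images, nonempty preimages and nonempty intersections.

(b) (Helly property.) Pairwise intersecting absorbing subuniverses of $A$ have a common element.

(c) Minimal absorbing subuniverses are absorption-free. So are quotients and finite products of absorption-free algebras.

(d) Let $A,Q$ be absorption-free, with $Q$ simple. A subdirect $R\le A\times Q$ is either $A\times Q$ or the graph of a map $A\to Q$.

*Proof.* (a) Let $B\trianglelefteq A$ and $a_1,\dots,a_{h+1}\in B$. Every pair $(a_i,a_{i+h})$, with indices modulo $p$, has an entry in $B$. Applying $c$ to these pairs gives $(d,d)$, where $d=c(a_1,\dots,a_p)$. By (F3), $d\in B$.

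Conversely, the condition and cyclicity show that absorption is witnessed by $t(x,y,z)=c(x,\dots,x,y,\dots,y,z)$, with $h$ copies each of $x$ and $y$.

(b) Induct on the number $n\ge3$ of sets. For $i=1,2,3$, choose $a_i$ in all the sets except possibly the $i$-th. Then $t(a_1,a_2,a_3)$ lies in all of them.

(c) The first claim follows from transitivity. For quotients, take preimages. Now let $U\trianglelefteq A\times A'$ with both factors absorption-free. Then $U$ projects onto $A$. It meets each fibre $\{a\}\times A'$ in an absorbing subuniverse, so it contains that fibre.

(d) The connected components of $R$ induce a congruence on $Q$. If this congruence is equality, $R$ is a graph. Otherwise $R$ is connected and (F4) applies. ∎

**Lemma 5.** Let $B$ be absorption-free with $|B|\le7$. If $T\le B^n$ contains all constant tuples and $U\trianglelefteq T$, then $U$ contains all constant tuples.

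*Proof.* Each coordinate projection of $U$ absorbs $B$, so it equals $B$. This settles $n=1$.

Let $n\ge2$. The digraph $\mathrm{pr}_{1,2}U$ has no sinks, so it has a directed cycle of length at most $p$. Repeating the cycle gives a closed walk $a_1,\dots,a_k,a_{k+1}=a_1$ with $p/2<k\le p$.

For $j\le k$, choose $r^j\in U$ beginning with $(a_j,a_{j+1})$. For $k<j\le p$, let $r^j\in T$ be the constant tuple with value $a_1$. Then $c(r^1,\dots,r^p)\in U$ by Lemma 4(a), and its first two entries agree by cyclicity.

We can therefore restrict $U$ and $T$ to the tuples whose first two entries agree, delete the first coordinate, and apply induction. ∎

### Prime congruences

Call a congruence $\theta$ of $S$ *prime* if $S/\theta$ is simple, absorption-free and not abelian.

**Lemma 6.**

(a) If $\alpha,\beta$ are congruences and a prime congruence $\theta$ contains $\alpha\cap\beta$, then $\theta$ contains $\alpha$ or $\beta$.

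(b) Let $S$ be absorption-free, $\alpha$ a congruence, and $\theta_1,\dots,\theta_n$ distinct prime congruences not containing $\alpha$. Then $S\to S/\alpha\times\prod_i S/\theta_i$ is onto.

*Proof.* (a) Put $Q=S/\theta$. We first claim that if $R\le Q^n$ contains all constant tuples and no two of its coordinates are identically equal, then $R=Q^n$.

Take a counterexample with $n$ least. Then $n\ge2$, and all projections onto $n-1$ coordinates are full. By Lemma 4(c,d), each coordinate is a function of the others. If $n=2$, this makes $R$ the equality relation, which is excluded.

So $n\ge3$. Fixing all but three coordinates gives the graph of a homomorphism $g:Q^2\to Q$ that is bijective in each argument. For $o\in Q$, the set $g^{-1}(o)$ is the graph of an automorphism $\pi$. The homomorphism $(a,b)\mapsto g(a,\pi b)$ takes the value $o$ exactly on the diagonal. Thus $Q$ is abelian, and this contradiction proves the claim.

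Now suppose that $\theta$ contains neither $\alpha$ nor $\beta$. Consider the $n\times n$ matrices over $S$ in which each row lies within an $\alpha$-class and each column within a $\beta$-class. Their reductions modulo $\theta$ form a subuniverse $R\le Q^{n^2}$ containing the constants.

A pair in $\alpha\setminus\theta$ gives matrices with constant columns that separate any two positions in different columns. A pair in $\beta\setminus\theta$ does the same for rows. Hence $R=Q^{n^2}$.

But $\alpha\cap\beta\subseteq\theta$, so the classes of the rows and columns determine a matrix modulo $\theta$. Thus $2^{n^2}\le|S|^{2n}$, which fails for large $n$.

(b) By (a), $\beta=\alpha\cap\theta_1\cap\dots\cap\theta_{n-1}$ is not contained in $\theta_n$. So $S\to S/\beta\times S/\theta_n$ is onto by Lemma 4(d). Apply induction on $n$. ∎

Let $A$ be absorption-free, and choose one class of each prime congruence of $A$. The intersection of these classes is a *cell* of $A$. It is nonempty by Lemma 6(b). If $A$ has no prime congruence, its only cell is $A$.

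Let $S\le\prod_i A_i$ be subdirect, with every $A_i$ absorption-free. Cells $B_i\subseteq A_i$ are *compatible on $S$* if, whenever prime congruences of two factors have the same preimage in $S$, their chosen classes also have the same preimage. This certainly holds if $S$ meets $\prod_i B_i$.

**Lemma 7.** Let the cells $B_i$ be compatible on $S$, and let $S_0$ be a minimal absorbing subuniverse of $S$. For every set $J$ of coordinates,
$$\mathrm{pr}_J\Big(S_0\cap\prod_iB_i\Big)=\mathrm{pr}_J(S_0)\cap\prod_{j\in J}B_j .$$
In particular, taking $J=\varnothing$ shows that $S$ meets $\prod_iB_i$.

*Proof.* Let $\Theta$ be the set of preimages in $S$ of the prime congruences of the factors. By compatibility, each member of $\Theta$ has one chosen class. These classes intersect in $S\cap\prod_iB_i$.

For distinct $\theta,\eta\in\Theta$, the map $S\to S/\theta\times S/\eta$ is onto by Lemma 4(d). A homomorphism onto an absorption-free algebra remains onto when restricted to $S_0$. Hence $S_0$ is subdirect, and the members of $\Theta$ restrict to distinct prime congruences of $S_0$.

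Take $s\in S_0$ with $s_j\in B_j$ for all $j\in J$, and let $\alpha$ be the kernel of $\mathrm{pr}_J$ on $S_0$. Suppose $\theta\in\Theta$ contains $\alpha$. By Lemma 6(a), $\theta|_{S_0}$ is the preimage of a prime congruence of $A_j$ for some $j\in J$. Since restriction is injective on $\Theta$, so is $\theta$ itself. The whole $\alpha$-class of $s$ therefore lies in the chosen class of $\theta$.

By Lemma 6(b), this $\alpha$-class contains an element lying in the chosen classes of all the remaining members of $\Theta$. This proves the inclusion $\supseteq$, and the other inclusion is trivial. ∎

## 4. Step 1: some domain has a quotient $\mathbb Z_q$

**Lemma 8 (gluing).** Let $B_x\subseteq I_x$ be such that every $I_C$ meets $\prod_iB_{x_i}$. Suppose that either

(i) every $B_x$ is a minimal absorbing subuniverse of $I_x$, or

(ii) every $I_x$ is absorption-free and every $B_x$ is a cell.

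Then $I|_B$ is $P$-consistent. Hence, by (M), $B_x=I_x$ for all $x$.

*Proof.* We take a separate copy of $I_C$ for each tuple of $P_C$, and glue these copies together in stages.

A *slot* is a triple $(C,\mathbf u,i)$, where $\mathbf u\in P_C$ and $i$ is a position in the scope of $C$. This slot lies *over* $x_i$ and has *label* $(x_i,u_i)$. View $W_0=\prod_C I_C^{P_C}$ as a relation whose coordinates are the slots. Let $\mathcal B$ be the product of the sets $B_x$ over all slots. By hypothesis, $W_0$ meets $\mathcal B$.

Fix a variable $v$. Partition the slots by label into $J_1,\dots,J_n$, and let $J_{n+1}$ consist of all slots over $v$. Let $W_k$ consist of the elements of $W_0$ that are constant on each of $J_1,\dots,J_k$.

The relations of $P$ are subdirect, so every pair $(x,u)$ with $u\in P_x$ occurs as a label. Thus $W_n$ is exactly the set of homomorphisms $P\to I$. For $k\le n$ we have $W_k\supseteq W_n$. So $P$-consistency shows that $W_k$ is subdirect and that its projection onto $J_{k+1}$ contains all constant tuples.

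*Claim.* Suppose $k\le n$ and $W_k$ meets $\mathcal B$. Let $J=J_{k+1}$ lie over $x$. Then $\mathrm{pr}_J(W_k\cap\mathcal B)$ contains all constant tuples over $B_x$.

In case (i), $W_k\cap\mathcal B\trianglelefteq W_k$. Therefore
$$\mathrm{pr}_J(W_k\cap\mathcal B)\trianglelefteq \mathrm{pr}_J(W_k)\cap B_x^J,$$
and Lemma 5 applies to $B_x$.

In case (ii), take a minimal absorbing $S_0\trianglelefteq W_k$. By Lemma 5, $\mathrm{pr}_JS_0$ contains all constant tuples over $I_x$. The cells are compatible on $W_k$ because $W_k$ meets $\mathcal B$. Lemma 7 now gives the claim.

By the claim and induction, every $W_k$ meets $\mathcal B$. For $k=n$, the claim says that homomorphisms $P\to I|_B$ pin $v$ to every element of $B_v$. ∎

**Proposition 9.** Every $I_x$ is absorption-free and has no prime congruence.

*Proof.* It suffices to find a family $(B_x)$ satisfying the hypotheses of Lemma 8, first in case (i) and then in case (ii).

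*Case (i).* A *box* is a family $H=(H_x)$ with $H_x\trianglelefteq I_x$. Put $H_C=I_C\cap\prod_iH_{x_i}$. Call $H$ *tight* if every $H_C$ is subdirect in $\prod_iH_{x_i}$. Two boxes *meet* if they intersect at every variable. We have:

> (†) If $G$ is tight, $H$ meets $G$, and $H_C\ne\varnothing$, then $H_C\cap G_C\ne\varnothing$.

Indeed, $G_C$ and the sets $\{r\in I_C:r_i\in H_{x_i}\}$ are pairwise intersecting absorbing subuniverses of $I_C$, so Lemma 4(b) applies.

Take a maximal family $\mathcal F$ of pairwise meeting tight boxes. It contains the box $(I_x)$. Put $B_x=\bigcap_{G\in\mathcal F}G_x$. By (†) and Lemma 4(b), $B$ is a box and every $B_C$ is nonempty. It remains to show that each $B_v$ is minimal absorbing.

Choose a minimal absorbing subuniverse $D$ of $I_v$ inside $B_v$. Let $f:P\to I$ pin $v$ to an element of $D$. Consider the boxes $H$ that contain the image of $f$, meet every member of $\mathcal F$, and satisfy $H_v\subseteq D$. One such box has $D$ at $v$ and $I_x$ at every other variable. Choose an inclusion-minimal one.

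For any $C$ and $i$, the set $\mathrm{pr}_iH_C$ contains $f_{x_i}(P_{x_i})$, since $P_C$ is subdirect. It absorbs $I_{x_i}$, and by (†) it meets $G_{x_i}$ for every $G\in\mathcal F$. Minimality gives $\mathrm{pr}_iH_C=H_{x_i}$. So $H$ is tight and belongs to $\mathcal F$. Hence $B_v=D$.

Lemma 8 now shows that all domains are absorption-free.

*Case (ii).* Form a graph whose vertices are the pairs $(x,\theta)$, with $\theta$ a prime congruence of $I_x$. For each constraint $C$, join $(x_i,\theta)$ to $(x_j,\eta)$ when $\theta$ and $\eta$ have the same preimage in $I_C$.

Consider such an edge and a homomorphism $f:P\to I$. If the image of $f_{x_i}$ lies in one $\theta$-class, then $f(P_C)$ lies in one class of the common preimage. Since $P_C$ is subdirect, the image of $f_{x_j}$ lies in the corresponding $\eta$-class.

In each connected component, choose a vertex $(x,\theta)$ and a homomorphism $f$ that pins $x$. For every vertex $(y,\eta)$ of the component, the image of $f_y$ then lies in one $\eta$-class. Choose that class. The resulting cells $B_x$ are compatible on every $I_C$, so $I_C$ meets $\prod_iB_{x_i}$ by Lemma 7.

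By Lemma 8, each cell $B_x$ is all of $I_x$. Thus no domain has a prime congruence. ∎

Some domain $I_v$ has more than one element, since otherwise $I$ has a solution by Lemma 2(b). Fix a homomorphism $\varphi$ from $I_v$ onto a simple algebra $Q$. By Proposition 9, $Q$ is abelian.

By (F5), $Q$ has a term operation $x-y+z$. This operation generates the clone of $Q$, since $Q$ is minimal Taylor. As $Q$ is simple, the group is $\mathbb Z_q$ for a prime $q\le7$. So the term operations of $Q$ are exactly the maps $\sum k_iz_i$ with $k_i\in\mathbb Z_q$ and $\sum k_i=1$. We call $k_i$ the *coefficient* of $z_i$ in the term.

## 5. Step 2: nonzero coefficients give permutations

**Proposition 10.** Every member of $\mathcal K$ has the following property:

> **(∗)** Every term operation is bijective in each variable whose coefficient is nonzero.

*Proof.* Call a self-map $e$ a *retraction* if $e\circ e=e$. On a set of size at most 7, the $N$-th power of any self-map is a retraction, and the $N$-th power of a permutation is the identity.

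Suppose (∗) fails for a term $t(\bar y,z)$ in the variable $z$. Replacing $t$ by its $N$-fold iterate in $z$, we may assume that $t(\bar y,z)=z$ on $Q$. Call a member of $\mathcal K$ *bad* if some map $t(\bar a,\cdot)$ on it is not a permutation. At least one member is bad.

*An instance of retractions.* Let $M_x$ be the semigroup of self-maps of $I_x$ generated by the maps $t(\bar a,\cdot)$, with $\bar a$ over $I_x$. Let $M_C$ consist of the tuples in $\prod_iM_{x_i}$ that carry $I_C$ into itself. This defines an instance $M$. Homomorphisms $P\to M$ can be multiplied by pointwise composition.

If $f^1,\dots,f^n:P\to I$ pin $x$ to $a_1,\dots,a_n$, then
$$u\longmapsto t(f^1(u),\dots,f^n(u),\cdot)$$
is a homomorphism $P\to M$ that pins $x$ to $t(\bar a,\cdot)$. Taking products shows that $M$ is $P$-consistent.

The *rank* of a map is the size of its image. Let $E_x$ be the set of retractions in $M_x$ that have the least rank occurring in $M_x$. Let $E$ be the restriction of $M$ to these sets. We claim that $E$ is $P$-consistent.

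For each $x$, choose a homomorphism $P\to M$ that pins $x$ to a map of least rank. Let $\nu$ be the product of all these homomorphisms. Composition cannot increase rank, so every value of every $\nu_x$ has least rank.

Given $e\in E_x$, let $f:P\to M$ pin $x$ to $e$. Then $(f\nu f)^N$ is a homomorphism $P\to E$. For $u\in P_x$, the map $e\,\nu_x(u)\,e$ has the same rank as $e$, so it permutes $e(I_x)$. Its $N$-th power is therefore $e$. Thus $(f\nu f)^N$ pins $x$ to $e$, proving the claim.

*A smaller instance.* Define an instance $I'$ as follows.

* Its variables are the pairs $(x,e)$ with $e\in E_x$. The domain of $(x,e)$ is $e(I_x)$, with the idempotent cyclic operation $e\circ c$.
* For each $C$ and $\mathbf e\in E_C$, impose the relation $\mathbf e(I_C)$ on $(x_1,e_1),\dots,(x_k,e_k)$.
* For all $e,e'\in E_v$, require the values of $(v,e)$ and $(v,e')$ to have the same image under $\varphi$.

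Relations of the first kind are subuniverses because $\mathbf e(I_C)\subseteq I_C$. Those of the second kind are subuniverses because $\varphi\circ e=\varphi$ for all $e\in M_v$. So $I'$ is algebraic.

Build a probe $P'$ by using $P_x$ at $(x,e)$, using $P_C$ for the constraints of the first kind, and using equality on $P_v$ for those of the second kind. Copy the weights from $P$. Each homomorphism $f:P\to I$ gives a homomorphism $P'\to I'$ with components $e\circ f_x$. Hence $I'$ is $P'$-consistent.

If $I_x$ is a subalgebra of a member that is not bad, then $E_x=\{\mathrm{id}\}$ and the domain is unchanged. Otherwise $I_x\le K$ for a bad member $K$, and $|e(I_x)|<|K|$ for all $e\in E_x$. Indeed, either $I_x\ne K$, or $M_x$ contains a map that is not a permutation.

So we obtain a list for $I'$ by deleting all bad members of $\mathcal K$ and adding algebras smaller than the largest deleted member. Its product is Taylor, since the basic operation is cyclic. The vector $(n_7,\dots,n_1)$ has decreased, so $I'$ has a solution.

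*The contradiction.* Write $g_x(e)$ for the value of $(x,e)$ in this solution. The constraints of the first kind make $g$ a homomorphism $E\to I$. Those of the second kind put $g_v(E_v)$ inside one class of $\ker\varphi$, which is a proper subuniverse of $I_v$. Lemma 2(c) now contradicts (M). ∎

## 6. Step 3: small algebras and rounding

Property (∗) passes to subalgebras and quotients, so every domain has it.

Choose a term $d$ that acts as $x-y+z$ on $Q$. Let $L(x,y)$ be the $(N-1)$-fold iterate of $x\mapsto d(x,y,y)$. Let $R(y,z)$ be the $(N-1)$-fold iterate of $z\mapsto d(y,y,z)$. Put
$$m(x,y,z)=d\big(L(x,y),\,y,\,R(y,z)\big).$$
On $Q$, this term is $x-y+z$. On any algebra of size at most 7 with (∗), it is bijective in each variable and satisfies the Maltsev identities $m(x,y,y)=x$ and $m(y,y,z)=z$.

**Lemma 11.** If $A$ has (∗) and $|A|\le7$, then one of the following holds.

(a) $A$ is a vector space over $\mathbb Z_q$, and every term acts on it by the same linear formula as on $Q$.

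(b) $q=2$, and $A$ can be identified with $\mathbb Z_2^2$ so that
$$m\big((x,x'),(y,y'),(z,z')\big)=\big(x+y+z,\ x'+y'+z'+\psi(x,y,z)\big),$$
where $\psi(x,y,z)=0$ unless $x=z\ne y$.

*Proof.* One-element algebras satisfy (a).

Suppose $A$ is simple. We first show that its term operations do not depend on variables with coefficient zero. Let $z$ have coefficient zero in $t$, put $f=t(\bar a,\cdot)$, and suppose $f(a)\ne f(b)$.

In an algebra with a Maltsev term, every reflexive subuniverse of the square is a congruence. So the diagonal and $(f(a),f(b))$ generate $A^2$. Hence some unary polynomial $g$ satisfies $gf(a)=a$ and $gf(b)=b$. The map $z\mapsto m(z,gf(z),a)$ comes from a term in which $z$ has coefficient 1. Yet it sends both $a$ and $b$ to $a$, contradicting (∗).

Now let $s(\bar z)$ and $t(\bar z)$ be terms that agree on $Q$. On $A$, the operation $m(s(\bar z),t(\bar z),y)$ does not depend on $\bar z$, so it equals $y$ by idempotence. We also have $m(t(\bar z),t(\bar z),y)=y$. Injectivity in the first argument gives $s=t$ on $A$. Thus $A$ satisfies all identities of $Q$. This gives (a), with $a+b=m(a,o,b)$ for any fixed $o\in A$.

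For any $A$ with (∗), all classes of a congruence have the same size, because $m(\cdot,a,b)$ injects the class of $a$ into the class of $b$. In particular, $A$ is simple if its size is prime.

Finally, suppose $A$ has a congruence with $k\ge2$ classes of size $l\ge2$. Since $kl\le7$, both $k$ and $l$ lie in $\{2,3\}$. The quotient and the classes are therefore simple and satisfy (a). Hence $k=l=q$, and $q^2\le7$ forces $q=2$.

Identify $A$ with $\mathbb Z_2^2$ so that the first coordinate names the class. For fixed $x,y,z$, the second coordinate of $m$ is bijective in each of $x',y',z'$. It is therefore $x'+y'+z'$ plus a constant $\psi(x,y,z)$. The Maltsev identities give the condition on $\psi$. ∎

Put $r=q$ if $q$ is odd, and $r=4$ if $q=2$. In either case $r$ divides $N$.

**Lemma 12.** For arbitrarily large $n\equiv1\pmod r$, there is an $n$-ary term $s$ whose value on each domain depends only on the multiplicities of its arguments modulo $r$.

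*Proof.* For odd $q$, take a term that acts as $z_1+\dots+z_n$ on $Q$.

Let $q=2$ and $n=2^k+1$ with $k\ge2$. By Lemma 11, the operation $a*b=m(a,z_0,b)$ is commutative on every domain. Let $t(z_0,\dots,z_{n-1})$ be the $*$-product of $z_1,\dots,z_{n-1}$ along a complete binary tree. On $Q$, it is the sum of all $n$ variables.

On every domain, $t$ is invariant under the automorphism group $G$ of the tree. This group has order $2^{2^k-1}$, the largest power of 2 dividing $n!$. So $G$ has odd index $\ell$ in the symmetric group on the $n$ variables. Permuting the variables of $t$ by coset representatives gives terms $t_1,\dots,t_\ell$. Every permutation of the variables permutes this list of operations. Put
$$s=m(\dots m(m(t_1,t_2,t_3),t_4,t_5)\dots,t_{\ell-1},t_\ell).$$

On a domain of type (a), $s$ is the sum of its arguments, as required.

Consider a domain of type (b), and write $z_i=(x_i,x_i')$. All the $t_j$ have first coordinate $\sum x_i$, and $\psi$ vanishes on constant triples. So $s$ has this same first coordinate, and its second coordinate is the sum of those of the $t_j$. Thus $s$ is symmetric.

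The function $\psi$ is a polynomial of degree at most 3. By induction, every term built from $m$ has the form
$$\Big(\sum k_ix_i,\ \sum k_ix'_i+\Psi(x_0,\dots,x_{n-1})\Big),\qquad \deg\Psi\le3 .$$
For $s$, all $k_i$ equal 1 and $\Psi$ is a symmetric function. Its multilinear form is therefore a linear combination of elementary symmetric polynomials of degree $j\le3$. These take the values $\binom wj \bmod 2$, where $w$ counts the ones among the $x_i$. Since $(1+X)^4\equiv1+X^4\pmod 2$, these values depend only on $w$ modulo 4. ∎

**End of the proof of Theorem 3.** Push the weighting of $P$ forward along any homomorphism $P\to I$, and reduce it modulo $r$. This gives a weighting $\lambda$ of $I$ over $\mathbb Z_r$. Choose $s$ from Lemma 12 with $n\ge r\max_C|I_C|$.

For each $C$, choose a list of $n$ tuples of $I_C$ whose multiplicities are congruent to $\lambda_C$ modulo $r$. To do so, take the least nonnegative residues, and then pad with a multiple of $r$ copies of one tuple.

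Applying $s$ to this list gives a tuple of $I_C$. Its $i$-th entry is the value of $s$ on a list whose multiplicities modulo $r$ are $\lambda_{x_i}$. That entry therefore depends only on the variable $x_i$. These entries form a solution of $I$, contradicting the choice of $I$. ∎

This completes the proof of Theorem 1.

## 7. Palette symmetric terms

Divide the positions of a tuple into blocks. The tuple is a *palette tuple* if each element occurring in it fills some block completely. Zhuk [13, Theorem 3.7] proved the following when all block lengths equal one power of a prime greater than 7.

**Corollary 13.** Let $A_1,\dots,A_s$ be similar idempotent Taylor algebras of size at most 7. Let $\ell_1,\dots,\ell_n$ be positive integers coprime to 210. Then $\prod_iA_i$ has a term with blocks of these lengths whose value on palette tuples is invariant under permutations within blocks.

*Proof.* A finite product of similar idempotent Taylor algebras is Taylor. Palette tuples of the product project to palette tuples, so it suffices to find one term that works on every factor.

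Introduce a variable with domain $A_i$ for each orbit of palette tuples over $A_i$ under permutations within blocks. Use a single constraint. It has a position for each pair $(i,\mathbf a)$, where $\mathbf a$ is a palette tuple over $A_i$, and this position is occupied by the orbit of $\mathbf a$. Its relation is generated by the tuples $\gamma_k=(a_k)_{(i,\mathbf a)}$. A solution of this instance gives the required term.

Let $E$ be the subinstance whose relation consists of the $\gamma_k$, and whose domain at an orbit consists of the elements occurring in that orbit. For each block $j$, the $\gamma_k$ with $k$ in that block form a probe inside $E$, in which each $k$ contributes weight $\ell_j^{-1}\in\mathbb Z_N$. Indeed, the projection and the marginal at a position depend only on its orbit.

By the palette property, these probes pin every variable of $E$ to each of its values. Apply Lemma 2(a,c) and Theorem 3. ∎
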